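\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Pointwise ergodic theorems along friable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A30 (Primary) 11N25, 42B25 (Secondary)}
\keywords{ergodic averages, friable numbers, smooth numbers, maximal inequality}
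\begin{abstract}
We show that averages along the integers $n\leq x$ without prime factors larger than $y$ satisfy a maximal inequality on $L^p$, $p>1$, jointly in $x$ and $y\geq(\log x)^{1+\epsilon}$, and that they converge almost everywhere whenever $\log y/\log\log x$ tends to a limit in $(1,\infty]$.
The threshold $1$ is sharp, already for mean convergence.
\end{abstract}
\maketitle

\section{Introduction}
Pointwise ergodic theorems along arithmetic sets of density zero go back to Bourgain, who treated polynomial values and the primes \cite{Bou88,Bou89}.
For the primes the full range $p>1$ is due to Wierdl \cite{Wie88}.
At the opposite end of the multiplicative scale lie the friable, or smooth, numbers
\[
S(x,y)=\{1\leq n\leq x: P^+(n)\leq y\},\qquad \Psi(x,y)=|S(x,y)|,
\]
where $P^+(n)$ is the largest prime factor of $n$ and $P^+(1)=1$.
These sets can be very sparse: $\Psi(x,(\log x)^A)=x^{1-1/A+o(1)}$ for $A\geq1$.
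The exponential sum estimates of Fouvry and Tenenbaum \cite{FT91}, de la Bret\`eche \cite{Bre98}, Drappeau \cite{Dra15}, and Harper \cite{Har16} are strong enough for mean convergence when $A$ is large; see also \cite{MW22,DS24}.
We know of no earlier pointwise theorem for any fixed $A$.
We prove one in the optimal range $A>1$, and for all larger $y$ as well.

\begin{theorem}\label{thm:max}
For every $\epsilon>0$ and $1<p\leq\infty$ we have
\[
\Big\|\sup_{x\geq3}\ \sup_{(\log x)^{1+\epsilon}\leq y\leq x}\frac1{\Psi(x,y)}\sum_{n\in S(x,y)}|f(\cdot+n)|\Big\|_{\ell^p(\Z)}\lesssim_{p,\epsilon}\|f\|_{\ell^p(\Z)}.
\]
\end{theorem}

Friable numbers are biased towards multiples of small integers, and the limit of the averages reflects this.
Let $c_q(n)=\sum_{d\mid(n,q)}d\mu(q/d)$ be the Ramanujan sum and put
\begin{equation}\label{eq:g}
g_w(q)=\sum_{d\mid q}\frac{d^{1-w}\mu(q/d)}{\varphi(q)},\qquad Q_J=\lcm(1,\dots,\lfloor\sqrt J\rfloor).
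\end{equation}
Throughout, $J$ runs over the powers of $2$.

\begin{theorem}\label{thm:pointwise}
Let $(\Omega,\nu,T)$ be a $\sigma$-finite measure-preserving system and $f\in L^p(\Omega)$, $1<p<\infty$.
Then almost every $\omega$ has the following property.
If $x\to\infty$, $y\leq x$, and $\log y/\log\log x\to A\in(1,\infty]$, then
\[
\frac1{\Psi(x,y)}\sum_{n\in S(x,y)}f(T^n\omega)\longrightarrow\lim_{J\to\infty}\sum_{q\mid Q_J}g_{1-1/A}(q)f_q(\omega),
\]
where $f_q=\lim_N\frac1N\sum_{n<N}c_q(n)f\circ T^n$.
\end{theorem}

If $A=\infty$, or if $T$ is totally ergodic, this is the Birkhoff limit $f_1$.
The restriction $A>1$ cannot be relaxed.

\begin{theorem}\label{thm:div}
Suppose that $y=y(x)\to\infty$ and $y\leq(\log x)^{1+o(1)}$.
Then for some irrational rotation of $\R/\Z$ the averages of $f(\omega)=e^{2\pi i\omega}$ along $S(x,y)$ diverge at every point and in the mean.
\end{theorem}

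We do not address the endpoint $p=1$.

The proofs use Bourgain's circle method \cite{Bou89}, including his pairing of an $\ell^p$ estimate that has a small loss with an $\ell^2$ estimate that has a gain.
As in \cite[\S4]{ZK15}, approximations with error $(\log x)^{-B}$ are interpolated and then summed over a set of parameters much denser than lacunary.
Three obstacles appear when $y$ is a small power of $\log x$.
First, Harper's minor arc bound gives nothing for $A\leq3$.
We combine a bilinear estimate in about $(\log x)^{1/2}$ of the prime factors with concentration of measure in the remaining ones (Proposition~\ref{prop:minor}).
The matching of rational approximations in that argument is reminiscent of \cite{MRT20}.
Second, the major arcs involve moduli as large as a high power of $y$.
In the spirit of \cite{Sou08,Har12} we isolate a few exceptional characters, and we bound their contribution to the maximal function without evaluating it (Proposition~\ref{prop:gain}).
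Third, the major arc coefficients decay too slowly for Wierdl's $\ell^p$ argument.
We pass to a majorant with a free factor, a device used for restriction estimates in \cite{Har16}, whose multiplier is built from a semigroup and a martingale (Propositions~\ref{prop:multi} and~\ref{prop:loss}).

The results can also be stated for a single sequence.

\begin{corollary}\label{cor:set}
Let $A>0$ and let $a_1<a_2<\dots$ enumerate $\cS_A=\{n\geq2:P^+(n)\leq(\log n)^A\}$.
If $A>1$, then $\frac1N\sum_{j\leq N}f(T^{a_j}\omega)$ converges almost everywhere for every $\sigma$-finite measure-preserving system and every $f\in L^p$, $1<p<\infty$.
If $A\leq1$, then mean convergence fails for some irrational rotation.
\end{corollary}

\section{Fourier multipliers on $\Z$}
Fix $0<\epsilon\leq1$.
We write $X\lesssim Y$ if $X\leq CY$ with a constant that may depend on $\epsilon$, $p$, and other fixed exponents, but not on $J$.
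We always assume that $J$ is large in terms of these parameters.
The letter $c$ denotes small positive constants with the same dependence, and a quantity is \emph{negligible} if it is $O_B(J^{-B})$ for every $B$.
Primes are denoted by $\varpi$, the number of divisors of $q$ by $d_2(q)$, the distance from $\theta$ to $\Z$ by $\|\theta\|$, and $e(t)=e^{2\pi it}$.
A kernel $K$ on $\Z$ acts by $Kf(n)=\sum_kK(k)f(n+k)$, so its multiplier is $\widehat K(\theta)=\sum_kK(k)e(k\theta)$.

\subsection{A factorization norm}
Let $\cN$ be a finite set.
For a function $m$ on $\cN\times\R/\Z$ let $\gamma_2(m)$ be the infimum of $\sup_\lambda\|a_\lambda\|\sup_\theta\|b_\theta\|$ over all representations $m(\lambda,\theta)=\langle b_\theta,a_\lambda\rangle$ in a finite-dimensional Hilbert space, with $b$ measurable.
We recall the standard properties of this norm.

\begin{lemma}\label{lem:gamma}
Let $s$ and $t$ be measurable functions on $\cN$ and $\R/\Z$, respectively, with values in $[-\infty,\infty]$.
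\begin{enumerate}
\item $\gamma_2$ is subadditive and submultiplicative.
\item $\gamma_2(h(s(\lambda),\theta))\leq\sup_\theta\big(\sum_{v\in s(\cN)}|h(v,\theta)|^2\big)^{1/2}$ for every measurable $h$.
\item $\gamma_2(1_{s(\lambda)\leq t(\theta)})\lesssim\log(2|\cN|)$.
\item If $T_\lambda$ has multiplier $m(\lambda,\cdot)$, then $\|\sup_\lambda|T_\lambda f|\|_2\leq\gamma_2(m)\|f\|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) take direct sums and tensor products, and for (2) let $a_\lambda$ be a standard basis vector.
Part (3) is the Rademacher--Menshov argument.
After ordering $s(\cN)$, each initial segment is a disjoint union of $O(\log2|\cN|)$ dyadic intervals, and each point lies in $O(\log2|\cN|)$ dyadic intervals.
Part (4) follows from the Cauchy--Schwarz inequality and Plancherel's theorem for the vector-valued multiplier $b_\theta$.
\end{proof}

\subsection{Analytic families}
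The next lemma is a variant of Stein's proof that symmetric contraction semigroups are analytic \cite[Chapter III]{Ste70}.

\begin{lemma}\label{lem:analytic}
Let $T_w$ be convolution operators on $\Z$ or $\Z/Q\Z$ whose kernels are supported in a fixed finite set and are entire in $w$.
Suppose that $\|T_w\|_{2\to2}\leq\delta\leq1$ for $\Re w\geq\epsilon/6$ and that $\|T_w\|_{1\to1}\leq1$ for real $w>0$.
For every $1<p<\infty$ there is $c=c(p,\epsilon)>0$ such that $\|T_w\|_{p\to p}\leq\delta^c$ for all $w$ within distance $c$ of $[\epsilon/3,1]$.
\end{lemma}
\begin{proof}
By duality assume $p\leq2$.
Consider the upper or lower half-disc of radius $\epsilon/6$ about a point of $[\epsilon/3,1]$, and map it conformally to a strip.
Stein interpolation, with the $\ell^1$ bound on the diameter and the $\ell^2$ bound on the arc, shows that $T_w$ is a contraction on $\ell^r$.
Here $1/r=1-h/2$, and $h$ is the harmonic measure of the arc at $w$.
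Near the center we have $r\leq(1+p)/2$, and we interpolate once more with the $\ell^2$ bound.
\end{proof}

For $w>0$ and $Q\geq1$ there is a random divisor $D$ of $Q$ such that
\begin{equation}\label{eq:D}
\PP(d\mid D)=d^{-w}\qquad\text{for all }d\mid Q.
\end{equation}
Indeed, one can take independent truncated geometric variables as the exponents of the primes in $D$.

\subsection{Model kernels}
For $\alpha\in[\epsilon/3,1]$ define a non-increasing probability distribution on the integers $n\geq0$ and a periodic weight by
\[
\sigma_{x,\alpha}(n)=\min\Big(1,\frac{n+1}x\Big)^\alpha-\min\Big(1,\frac nx\Big)^\alpha,
\qquad
G_{J,w}(n)=\sum_{q\mid Q_J}g_w(q)c_q(n).
\]
Let $w>0$, let $D$ be as in \eqref{eq:D} with $Q=Q_J$, and let $V$ be an independent uniform unit modulo $Q_J$.
For reduced fractions $a/q$ with $q\mid Q_J$ we have $\E e(aDV/q)=\E c_q(D)/\varphi(q)=g_w(q)$.
Hence $G_{J,w}(n)=Q_J\PP(DV\equiv n\bmod Q_J)$ takes values in $[0,Q_J]$ and has mean $1$.
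We also have
\begin{equation}\label{eq:g-decay}
Q_J\leq e^{2\sqrt J},\qquad |g_w(q)|\leq\frac{d_2(q)q^{1-\epsilon/6}}{\varphi(q)}\lesssim q^{-\epsilon/7}\quad\text{for }\Re w\geq\epsilon/6.
\end{equation}
If a parameter $\lambda$ comes with values of $x$ and $\alpha$, we write $M_{J,\lambda}=G_{J,\alpha}\sigma_{x,\alpha}$.

\begin{proposition}\label{prop:model}
For each $J$ let $\cN_J$ be a set of at most $J^5$ parameters with $x\geq e^J$ and $\alpha\in[\epsilon/3,1]$.
Then for $1<p<\infty$, with suprema over $\lambda\in\bigcup_{J'\geq J}\cN_{J'}$,
\[
\|\sup_\lambda|M_{J,\lambda}f|\|_p\lesssim\|f\|_p,\qquad
\|\sup_\lambda|(M_{J,\lambda}-M_{J/2,\lambda})f|\|_p\lesssim J^{-c}\|f\|_p.
\]
\end{proposition}
\begin{proof}
Let $Q=Q_J$.
For the first estimate put $G_w=G_{J,w}$ and $\delta=1$, and for the second put $G_w=G_{J,w}-G_{J/2,w}$ and $\delta=J^{-\epsilon/14}$.
Let $F(n)=Q^{-1}(1-|n|/Q)_+$ and $T_w=G_wF$.
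Since $F$ gives mass $1/Q$ to every residue class modulo $Q$, we have $\|T_w\|_{\ell^1}\leq2$ for $w>0$.
Since $\widehat F\geq0$ and $\sum_{a=1}^Q\widehat F(\theta-a/Q)=1$, the bound \eqref{eq:g-decay} gives $\|\widehat{T_w}\|_\infty\lesssim\delta$ for $\Re w\geq\epsilon/6$.
Lemma~\ref{lem:analytic} and Cauchy's formula on a contour around $[\epsilon/3,1]$ now yield
\[
\|\sup_{\epsilon/3\leq\alpha\leq1}|T_\alpha f|\|_p\lesssim\delta^c\|f\|_p.
\]
The kernel $Q1_{Q\Z}\sigma_{x,\alpha}$ is non-increasing along the non-negative multiples of $Q$ and has mass at most $2$.
It is therefore dominated by the Hardy--Littlewood maximal operator along $Q\Z$.
This proves the required bounds for the kernels
\[
(Q1_{Q\Z}\sigma_{x,\alpha})*T_\alpha=G_\alpha\tilde\sigma_{x,\alpha},
\]
where $\tilde\sigma_{x,\alpha}$ interpolates $\sigma_{x,\alpha}$ linearly between the multiples of $Q$.
Finally, $\|G_\alpha(\sigma_{x,\alpha}-\tilde\sigma_{x,\alpha})\|_{\ell^1}\leq2Q^2x^{-\alpha}$, and the sum of these errors over all $\lambda$ is negligible.
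\end{proof}

\subsection{A maximal inequality for several frequencies}
Fix a smooth even function $\psi$ with $1_{[-1,1]}\leq\psi\leq1_{[-2,2]}$.
We need the following case of the Ionescu--Wainger theorem.

\begin{theorem}[{\cite[Theorem 1.5]{IW06}}]
Let $\delta>0$ and $1<p<\infty$.
For large $N$ there is a set of integers $\{1,\dots,N\}\subset\cQ\subset[1,e^{N^\delta}]$ such that, for $0<h\leq e^{-N^{2\delta}}$, the multiplier $\sum_{q\in\cQ}\sum_{(a,q)=1}\psi(4(\theta-a/q)/h)$ has norm $O_{p,\delta}((\log N)^{2/\delta})$ on $\ell^p(\Z)$.
\end{theorem}

Given a positive integer $C$, take $N=J^C$, $\delta=1/(4C)$, and $h=e^{-\sqrt J}$.
For a function $m(q,\beta)$ let $\Pi[m]$ be the operator with multiplier
\[
\sum_{q\in\cQ}\sum_{(a,q)=1}m(q,\theta-a/q)\,\psi(4(\theta-a/q)/h).
\]

\begin{proposition}\label{prop:multi}
For $1<p<\infty$ and fixed $C,C_0$ we have
\[
\big\|\sup_{w,y,t}|\Pi[q^{-w}1_{P^+(q)\leq y}\Theta(t\beta)]f|\big\|_p\leq J^{o(1)}\|f\|_p.
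\]
Here $\Theta$ is a fixed even Schwartz function, and the supremum is over $y\leq J^{C_0}$, $0<t\leq e^{4J}$, and all $w$ within distance $J^{-1/4}$ of $[\epsilon/3,1]$.
\end{proposition}
\begin{proof}
Choose an integer $k$ with $2k\geq\max(p,p')$.
A multiplier bound on $\ell^{2k}$ implies the same bound on $\ell^p$.
Let $Q=\lcm\cQ$, and regard $m(q,\beta)$ as a multiplier on $\Z/Q\Z\times\R$, where $q$ is the order of a character of $\Z/Q\Z$.
We claim that
\begin{equation}\label{eq:transfer}
\|\Pi[m]\|_{2k\to2k}\leq J^{o(1)}\|m\|_{L^{2k}(\Z/Q\Z\times\R)\to L^{2k}(\Z/Q\Z\times\R)}.
\end{equation}
This is a simple instance of the sampling principle in \cite{Tao21}.
For $f(n)=\int_0^1\tilde f(\theta)e(n\theta)\dif\theta$ of finite support put
\[
F_m(j,v)=\sum_{q\in\cQ}\sum_{\substack{a\bmod q\\(a,q)=1}}e(aj/q)\int m(q,\beta)\psi(4\beta/h)\tilde f(a/q+\beta)e(v\beta)\dif\beta,
\]
so that $\Pi[m]f(n)=F_m(n,n)$.
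We have $F_m^k=\sum_\xi e(\xi j)H_\xi(v)$, where $\xi$ runs over the distinct sums modulo $1$ of $k$ of our fractions and $H_\xi$ has spectrum in $[-kh,kh]$.
The points $\xi$ are separated by at least $e^{-2kJ^{1/4}}>2kh$.
By Plancherel's theorem on both groups, with probability measure on $\Z/Q\Z$,
\[
\|\Pi[m]f\|_{2k}^{2k}=\sum_\xi\|H_\xi\|_2^2=\|F_m\|_{2k}^{2k}.
\]
Since $F_m$ is the image of $F_1$ under $m$, and $\|\Pi[1]\|_{2k\to2k}\leq J^{o(1)}$, we obtain \eqref{eq:transfer}.

Next we separate the variables.
Let $\Gamma$ be a fixed contour around $[\epsilon/3,1]$ inside the region given by Lemma~\ref{lem:analytic} for the exponent $2k$.
With $s=1/J+i\tau$ we have
\begin{align*}
q^{-w}&=\frac1{2\pi i}\oint_\Gamma\frac{q^{-z}}{z-w}\dif z,\\
1_{P^+(q)\leq y}&=\int_0^1\Big(\sum_{1\leq j\leq y}e(-j\xi)\Big)e(\xi P^+(q))\dif\xi,\\
\Theta(t\beta)&=\Theta(0)+\frac1{2\pi}\int_\R\Big(\frac{t^s}s\int_0^\infty\Theta'(v)v^{-s}\dif v\Big)|\beta|^s\dif\tau.
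\end{align*}
The factors that depend on $w$, $y$, $t$ are bounded by constant multiples of $1$, $\min(J^{C_0},\|\xi\|^{-1})$, and $|s|^{-1}(1+|\tau|)^{-3}$, respectively.
By \eqref{eq:transfer} it therefore suffices to bound the multipliers $q^{-z}$, $e(\xi P^+(q))$, and $|\beta|^s\psi(\beta)$ on $L^{2k}(\Z/Q\Z\times\R)$ by $O(1)$, $O(1)$, and $O(1+|\tau|)$.

For $d\mid Q$ the multiplier $1_{q\mid d}$ averages over the subgroup generated by $d$.
By \eqref{eq:D}, $q^{-z}$ is an average of such multipliers when $z>0$, so the first bound follows from Lemma~\ref{lem:analytic}.
The multipliers $1_{P^+(q)\leq j}$, $j\geq1$, are conditional expectations for a filtration.
Thus $e(\xi P^+(q))$ is a martingale transform, and the second bound is Burkholder's inequality.
The third is Mikhlin's theorem.
\end{proof}

\section{Friable numbers}
Let $K_{x,y}=1_{S(x,y)}/\Psi(x,y)$.
We call $(x,y)$ \emph{admissible} if
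\[
J/2\leq\log x\leq3J,\qquad J^{1+\epsilon}\leq y\leq x.
\]

\subsection{Tools}
Write $u=\log x/\log y$ and $\zeta(s,y)=\prod_{\varpi\leq y}(1-\varpi^{-s})^{-1}$.
The saddle point $\alpha(x,y)$ is the positive solution of $\sum_{\varpi\leq y}\log\varpi/(\varpi^\alpha-1)=\log x$.

\begin{theorem}[{Hildebrand--Tenenbaum \cite{HT86}, see also \cite[\S5]{HT93}}]\label{thm:HT}
Let $x\geq y\geq2$ and $\alpha=\alpha(x,y)$.
\begin{enumerate}
\item We have $\alpha\sim\log(1+y/\log x)/\log y$ as $y\to\infty$. If $y>\log x$, then
\[
y^{1-\alpha}\asymp u\log(u+1),\quad
\Big|\frac{\partial\alpha}{\partial\log x}\Big|\lesssim\frac1{\log x\log y},\quad
\Psi(x,y)\asymp\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{\log x\log y}}.
\]
\item For $1\leq v\leq y$ we have $\Psi(vx,y)=v^\alpha\Psi(x,y)\big(1+O(\frac1u+\frac{\log y}y)\big)$.
\item For $1\leq h\leq x$ we have
\begin{multline*}
\frac{\Psi(x+h,y)-\Psi(x,y)}{\Psi(x,y)}=\frac{\alpha h}x\Big(1+O\Big(\frac hx+\frac1u+\frac{\log y}y\Big)\Big)\\
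+O\big(e^{-(\log y)^{5/4}}+e^{-cu/\log^2(2u)}\log y\big).
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{theorem}[{Hildebrand \cite{Hil86}}]\label{thm:Hil}
If $1\leq u\leq e^{\sqrt{\log y}}$ and $xy^{-5/12}\leq h\leq x$, then both $\Psi(x,y)/x$ and $(\Psi(x+h,y)-\Psi(x,y))/h$ equal $\rho(u)\big(1+O(\frac{\log(u+1)}{\log y})\big)$, where $\rho$ is the Dickman function.
\end{theorem}

To an admissible pair we attach the exponent $\alpha=\alpha(x,y)$ if $\log y\leq\sqrt J$, and $\alpha=1$ otherwise.
By Theorem~\ref{thm:HT}(1),
\begin{equation}\label{eq:alpha}
\epsilon/3\leq\alpha\leq1,\qquad y^{1-\alpha}\lesssim J.
\end{equation}

\begin{lemma}\label{lem:local}
Let $C$ be fixed, $(x,y)$ admissible, $0\leq v<v'\leq2$, and $v'-v\geq J^{-C}$.
Then
\[
\Psi(v'x,y)-\Psi(vx,y)=(1+O(J^{-1/3}))(v'^\alpha-v^\alpha)\Psi(x,y).
\]
\end{lemma}
\begin{proof}
It suffices to treat, for every $C$, the case $v=0$ and the case $v'-v\leq v/J$.
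Indeed, by the first case the part of $(v,v']$ below $v'J^{-3/\epsilon}$ contributes a relative error $O(1/J)$, and the rest can be cut into intervals of the second kind.

If $\log y\leq\sqrt J$, then $u\gtrsim\sqrt J$ and $\alpha(t,y)=\alpha+O(1/J)$ for $xJ^{-C}\leq t\leq2x$.
The first case follows from $O(1)$ applications of Theorem~\ref{thm:HT}(2).
The second then follows from part (3), whose last error term is negligible.
If $\log y>\sqrt J$, both cases follow from Theorem~\ref{thm:Hil} and the bound $|\rho'(u)|\lesssim\rho(u)\log(u+1)$.
For intervals starting below $y$ one uses monotonicity in $y$ and the trivial upper bound.
\end{proof}

In the rest of this subsection $(x,y)$ is admissible and $y\leq J^{C_0}$, with $C_0$ fixed.
Then
\begin{equation}\label{eq:U}
y^{1-\alpha}\asymp J,\qquad U:=\sum_{y/2<\varpi\leq y}\varpi^{-\alpha}\asymp\frac J{\log J},\qquad\frac{x^\alpha\zeta(\alpha,y)}{\Psi(x,y)}\asymp\sqrt{J\log J}.
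\end{equation}
The \emph{Rankin distribution} gives probability $n^{-\alpha}/\zeta(\alpha,y)$ to each $n$ with $P^+(n)\leq y$.
For a Dirichlet character $\chi$ put
\[
D(\chi,\tau)=\sum_{\varpi\leq y}(1-\Re\chi(\varpi)\varpi^{-i\tau})\varpi^{-\alpha}.
\]
For every fixed $C$ we have
\begin{equation}\label{eq:dist}
D(1,\tau)\gtrsim U\min(1,\tau^2),\qquad|\tau|\leq J^C.
\end{equation}
For $|\tau|\leq1/\log y$ this holds term by term on $(y/2,y]$.
For larger $|\tau|$ we use the prime number theorem with the Vinogradov--Korobov zero-free region, in the form
\[
\sum_{y/2<\varpi\leq y}(1-\cos(\tau\log\varpi))\log\varpi=\int_{y/2}^y(1-\cos(\tau\log t))\dif t+O(y/\log^3y),\qquad|\tau|\leq y^C.
\]
The integral is $\gtrsim y\min(1,\tau^2)$, which gives \eqref{eq:dist}.

\begin{lemma}\label{lem:perron}
Let $B\geq1$ and $T=J^{2B+1}$.
Uniformly for $0<v\leq1$,
\[
\frac1{\Psi(x,y)}\sum_{n\in S(vx,y)}\chi(n)=\int_{-T}^Tk_\chi(\tau)v^{\alpha+i\tau}\dif\tau+O(J^{-B}),
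\]
where $k_\chi$ does not depend on $v$ and $|k_\chi(\tau)|\lesssim\sqrt{J\log J}\,e^{-D(\chi,\tau)}$.
\end{lemma}
\begin{proof}
Put $\Delta=J^{-B}$, $s=\alpha+i\tau$, and
\[
k_\chi(\tau)=\frac{x^s}{2\pi\Psi(x,y)}\,\frac{e^{\Delta s}-1}{\Delta s^2}\prod_{\varpi\leq y}(1-\chi(\varpi)\varpi^{-s})^{-1}.
\]
The product is at most $\zeta(\alpha,y)e^{-D(\chi,\tau)}$ in modulus, so the bound on $k_\chi$ follows from \eqref{eq:U}.
By Perron's formula the integral over $\R$ equals the left-hand side with the cutoff $1_{n\leq vx}$ replaced by one that decreases from $1$ to $0$ on $[vx,e^\Delta vx]$.
By Lemma~\ref{lem:local} this changes it by $O(J^{-B})$.
The range $|\tau|>T$ contributes $O(J/(\Delta T))$.
\end{proof}

\subsection{Character sums}
\begin{lemma}\label{lem:char}
There is an absolute constant $c_0>0$ with the following property.
For every $B\geq1$ there is a set $\cX_J$ of at most $J^{o(1)}$ primitive characters, all of conductor greater than $J^{c_0}$, such that
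\[
\max_{t\leq x}\Big|\sum_{n\in S(t,y)}\chi(n)\Big|\lesssim J^{-B}\Psi(x,y)
\]
for all admissible $(x,y)$ and all primitive $\chi\notin\cX_J$ of conductor $1<r\leq J^B$.
If $y\geq J^{C_0}$ with $C_0=C_0(B)$ large enough, then the bound also holds for $\chi\in\cX_J$.
\end{lemma}
\begin{proof}
Harper's Bombieri--Vinogradov theorem \cite[Theorem 1]{Har12} implies that, for some absolute $b>0$, every $A$, $(\log t)^{1/b}\leq y\leq t$, and non-principal $\chi$ modulo $r\leq\Psi(t,y)^{1/2}$,
\[
\Big|\sum_{n\in S(t,y)}\chi(n)\Big|\lesssim_Ar\Psi(t,y)((\log t)^{-A}+y^{-b})+r^2\Psi(t,y)^{1/2}(\log t)^{7/2}.
\]
The sum is at most $r$ if $t<y$, and Lemma~\ref{lem:local} covers $t\leq xJ^{-3B/\epsilon}$.
This settles the range $y\geq J^{C_0}$.

Let $T=J^{2B+1}$.
Let $\cX_J$ consist of the primitive $\chi$ with $1<r\leq J^B$ such that $D(\chi,\tau)\leq\log^2J$ for some $|\tau|\leq T$ and some admissible pair with $y\leq J^{C_0}$.
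All other characters satisfy the required bound by Lemma~\ref{lem:perron}.

Let $\chi\in\cX_J$, with corresponding $x,y,\tau$, and let $Y\in(y/2,y]$ be a power of $2$.
Since $y^\alpha\log^2J=o(Y/\log Y)$, we have
\[
\Big|\sum_{Y/2<\varpi\leq Y}\chi(\varpi)\varpi^{-i\tau'}\Big|\gtrsim\frac Y{\log Y}\qquad\text{for }|\tau'-\tau|\leq\frac c{\log Y}.
\]
Raise this sum to a fixed power $k$ with $Y^k\geq J^{2B}T$ and apply the hybrid large sieve \cite{Gal70},
\[
\sum_{r\leq R}\sum_{\substack{\chi\bmod r\\\text{primitive}}}\int_{-2T}^{2T}\Big|\sum_{n\leq N}a_n\chi(n)n^{-i\tau}\Big|^2\dif\tau\lesssim(N+R^2T)\sum_n|a_n|^2,
\]
with $N=Y^k$, $R=J^B$, and $|a_n|\leq k!$.
We find that each of the $O(\log J)$ values of $Y$ accounts for $O((\log Y)^{2k+1})$ characters.
Thus $|\cX_J|\leq J^{o(1)}$.

Suppose finally that $r\leq z:=J^{c_0}$.
Since $1-\Re v^k\leq k^2(1-\Re v)$ for $|v|=1$, we have $D(1,\varphi(r)\tau)\leq2r^2\log^2J$.
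If $c_0<1/2$, then \eqref{eq:dist} forces $|\tau|\leq1$.
By \cite[\S14]{Dav80} we have $-\Re\frac{L'}L(\sigma+i\tau,\chi)\leq O(\log r)$ for $1<\sigma\leq2$.
Integration from $1+1/\log y$ to $1+1/\log z$ gives
\[
\Re\sum_{z<\varpi\leq y}\chi(\varpi)\varpi^{-1-i\tau}\leq O(1)
\]
with an absolute constant.
On the other hand, $\sum_{z<\varpi\leq y}1/\varpi\geq\log(1/c_0)-O(1)$.
For small $c_0$ it follows that $D(\chi,\tau)\geq z^{1-\alpha}\geq J^{c_0/(2C_0)}$, a contradiction.
\end{proof}

Characters enter through the following expansion.
If $(a,q)=1$, then
\begin{equation}\label{eq:expand}
\widehat{K_{x,y}}\Big(\frac aq+\beta\Big)=\sum_{d\mid q}\sum_\chi b_{a/q}(d,\chi)\frac{1_{P^+(d)\leq y}}{\Psi(x,y)}\sum_{m\in S(x/d,y)}\chi(m)e(dm\beta),
\end{equation}
where $\chi$ runs over the primitive characters of conductor $r\mid q$ and
\begin{equation}\label{eq:b}
b_{a/q}(d,1)=\frac{d\mu(q/d)}{\varphi(q)},\qquad|b_{a/q}(d,\chi)|\leq\frac{d_2(q)\sqrt r}{\varphi(r)}.
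\end{equation}
To verify this, sort $n$ by $d_1=(n,q)$ and expand $e(an/q)$ in the values $\chi'(n/d_1)$ of the characters modulo $q/d_1$.
If $\chi'$ is induced by $\chi$, then its coefficient is a normalized Gauss sum of modulus at most $\sqrt r/\varphi(q/d_1)$, and $\chi'(k)=\sum_{l\mid(k,q/d_1)}\mu(l)\chi(l)\chi(k/l)$.
Now put $d=d_1l$.
The principal characters contribute $\mu(q/d_1)/\varphi(q/d_1)=c_q(n)/\varphi(q)$, which gives the value of $b_{a/q}(d,1)$.

\subsection{Minor arcs}
Define the height of $\theta$ at scale $x$ by $H_x(\theta)=\min_{a,q}q(1+x|\theta-a/q|)$.

\begin{proposition}\label{prop:minor}
For every $B$ there is $C$ such that, for admissible $(x,y)$, the inequality $|\widehat{K_{x,y}}(\theta)|\geq J^{-B}$ implies $H_x(\theta)\leq J^C$.
\end{proposition}
\begin{proof}[Proof for $y\geq J^{20}$]
This range is covered by known estimates, which are collected in \cite[\S1]{Har16}.
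Let $\theta=a/q+\beta$ with $(a,q)=1$, let $H=q(1+x|\beta|)$, and let $\Sigma=|\sum_{n\in S(x,y)}e(n\theta)|$.

If $y\leq x^{1/100}$, choose $q\leq x^{0.55}$ with $|\beta|\leq x^{-0.55}/q$.
For $q\leq x^{0.48}$ we have $H^2y^3\leq x/4$, and \cite[Theorem 1]{Har16} gives
\[
\Sigma\lesssim\Psi(x,y)H^{-1/2+3(1-\alpha(x,y))/2}J^4\leq\Psi(x,y)H^{-1/4}J^4.
\]
For larger $q$ the bound $\Sigma\lesssim x(1+x|\beta|)J^3(y^{1/2}x^{-1/4}+q^{-1/2}+(qy/x)^{1/2})$ from \cite{FT91} gives $\Sigma\leq x^{0.8}$, whereas $\Psi(x,y)\geq x^{0.9}$.

If $y>x^{1/100}$, then $\Psi(x,y)\gtrsim x$.
Let $R=J^{2B+4}$ and choose $q\leq x/R$ with $|\beta|\leq R/(qx)$.
For $y\leq x/R$ the bound
\[
\Sigma\lesssim xJ^{3/2}\big((y/x)^{1/2}+q^{-1/2}+(q/x)^{1/2}+e^{-\sqrt{\log x}}\big)
\]
from \cite{Bre98} forces $q\leq R$.
For $y>x/R$ the sum equals $\sum_{n\leq x}e(n\theta)-\sum_{m\leq R}\sum_{y<\varpi\leq x/m}e(m\varpi\theta)$.
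By the geometric series bound and Vinogradov's estimate \cite[\S25]{Dav80} we then have $H_x(m\theta)\leq J^{O(1)}$ for some $m\leq R$, and $H_x(\theta)\leq mH_x(m\theta)$.
\end{proof}

\begin{proof}[Proof for $y\leq J^{20}$]
\emph{Independent factors.}
Let $n$ have the Rankin distribution and put $W(t)=(t/x)^\alpha1_{t\leq x}$.
By \eqref{eq:U} we have $|\E W(n)e(n\theta)|\geq J^{-B-1}$.
The Euler product shows that $n$ is distributed like the product of the points of a Poisson process on the prime powers $\varpi^j$, $\varpi\leq y$, with intensity $\varpi^{-j\alpha}/j$.
The total intensity is at most $\log x/\log2\leq5J$.
Hence, outside an event of negligible probability, there are at most $10J$ points, none exceeds $Z=\exp(\log^2J)$, and at least $U/2$ are primes in $(y/2,y]$.

Condition on the absence of points above $Z$, on the number $k$ of points, and on the number $k_1$ of points that are primes in $(y/2,y]$.
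By the pigeonhole principle we can choose $U/2\leq k_1\leq k\leq10J$ so that this event has probability at least $\delta:=J^{-B-4}$ and the conditional expectation has modulus at least $\delta$.
From now on we use the conditional law.
Thus $n=X_1\cdots X_k$ with independent $X_i\leq Z$, the first $k_1$ of which are primes in $(y/2,y]$ taking each value with probability $O(\log y/y)$.
Moreover,
\begin{equation}\label{eq:cond}
|\E W(n)e(n\theta)|\geq\delta,\qquad\PP(d\mid n)\leq\delta^{-1}d^{-\alpha}\quad\text{for all }d.
\end{equation}

\emph{A bilinear estimate.}
Let $\eta=\epsilon/14$ and choose a constant $\ell_0$ so large that $y^{\ell_0\eta/10}\geq\max(y,(2/\delta)^{3/\epsilon})$.
For an integer $\ell$ with $\ell_0\leq\ell\leq J^{1/2+\eta}\log J$ put
\[
N=y^\ell,\qquad n_1=X_1\cdots X_\ell,\qquad n_2=X_{\ell+1}\cdots X_{2\ell},\qquad m=X_{2\ell+1}\cdots X_k.
\]
Note that $2\ell\leq k_1$.
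The variables $n_1,n_2\leq N$ take each value with probability at most
\[
\ell!\,O(\log y/y)^\ell\leq N^{-1/2-\eta},
\]
because $y^{1/2-\eta}\geq J^{1/2+5\eta}$.
This is the main use of the hypothesis $y\geq J^{1+\epsilon}$.
Let $F(m)=\E_{n_1,n_2}W(mn_1n_2)e(mn_1n_2\theta)$.
Apply the Cauchy--Schwarz inequality in $n_1$ and extend $n_1$ to all of $[1,N]$.
Since $W$ has bounded variation, partial summation gives
\[
|F(m)|^2\lesssim N^{-1-2\eta}\sum_{|h|\leq N}\min(N,\|hm\theta\|^{-1}).
\]
For each $m$ choose a representation $m\theta=b/q+\xi$ with $(b,q)=1$, $q\leq2N$, and $|\xi|\leq1/(2Nq)$.
If $q\nmid h$, then $\|hm\theta\|\geq\|hb/q\|/2$, and these $h$ contribute $O(N\log N)$ to the sum.
If $q\mid h$, then $\|hm\theta\|=|h\xi|$.
Therefore
\[
|F(m)|^2\lesssim N^{-2\eta}\Big(1+\frac N{q(1+N^2|\xi|)}\Big)\log N.
\]
The event $E_\ell=\{|F(m)|\geq\delta/2\}$ has probability at least $\delta/2$, and on it
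\begin{equation}\label{eq:E}
q(1+N^2|\xi|)\leq N^{1-\eta},\qquad N^{-\eta/10}\leq mN^2/x\leq N^{\eta/10}.
\end{equation}
The second assertion holds because $W(mn_1n_2)\geq\delta/2$ for some $n_1n_2\in[4^{-\ell}N^2,N^2]$.

\emph{A common approximation.}
Take $\ell=\lceil J^{1/2+\eta}\rceil$.
On $E_\ell$ the fraction $\theta_m=b/(qm)$ satisfies $|\theta-\theta_m|\leq N^{-1-\eta}/(qm)$.
If $\theta_m\neq\theta_{m'}$, then
\[
\frac1{qq'\lcm(m,m')}\leq|\theta_m-\theta_{m'}|\leq N^{-1-\eta}\Big(\frac1{qm}+\frac1{q'm'}\Big),
\]
and so $\lcm(m,m')\geq N^\eta\min(m,m')$.
The corresponding tuples $(X_i)_{i>2\ell}$ must then differ in at least $\eta\log N/\log Z\geq J^{1/2+\eta/2}$ coordinates.
By the bounded differences inequality \cite{McD89}, two sets at Hamming distance $h$ in a product of at most $k$ probability spaces cannot both have measure greater than $e^{-h^2/(2k)}$.
Hence $E_\ell$ cannot be split into two unions of level sets of $\theta_m$ that both have probability at least $\delta/6$.
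It follows that a single level set $\{\theta_m=a/r\}$, $(a,r)=1$, has probability at least $\delta/6$.

On this set $r/(r,q)$ divides $m$, and $(r,q)\leq N$.
By \eqref{eq:cond} we get $\delta/6\leq\delta^{-1}N^2r^{-\alpha}$.
Moreover, $\beta=\theta-a/r$ satisfies $x|\beta|\leq N^2$ by \eqref{eq:E}.
Thus
\[
H:=r(1+x|\beta|)\leq y^{O(J^{1/2+\eta})}.
\]

\emph{Reduction of the height.}
We claim that $H\leq y^{\ell_0}$, which proves the proposition.
Suppose not, and let $\ell$ now be minimal with $N=y^\ell\geq H$.
This $\ell$ lies in the permitted range, and $H\geq N/y\geq N^{1-\eta/10}$.
On $E_\ell$ we have, by \eqref{eq:E},
\[
qr\Big|\frac bq-\frac{am}r\Big|\leq qr|\xi|+qr|\beta|m\leq N^{-\eta}+N^{-9\eta/10}<1.
\]
Consequently $q=r/(r,m)$ and $\xi=m\beta$, and \eqref{eq:E} yields $N^{1-\eta}\geq HN^{-\eta/10}/(r,m)$.
So $(r,m)\geq N^{4\eta/5}$ on $E_\ell$.
Now \eqref{eq:cond} gives $\delta/2\leq\delta^{-1}d_2(r)N^{-4\eta\alpha/5}$.
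This is impossible, since both $4\delta^{-2}$ and $d_2(r)$ are at most $N^{\eta\alpha/5}$.
\end{proof}

\section{Approximation of the kernel}
We first discretize the parameters.
Let $\kappa=\min(\epsilon/12,c_0/2)$, with $c_0$ from Lemma~\ref{lem:char}, and
\[
\cD_J=\{(x,y):J\leq\log x<2J,\ (\log x)^{1+\epsilon}\leq y\leq x\}.
\]
For $\lambda=(x,y)\in\cD_J$ let $x^*$ be the least power of $1+J^{-\kappa}$ with $x^*\geq x$.
Divide the numbers $y'\in[J^{1+\epsilon},x^*]$ into classes according to $\lfloor\log_2y'\rfloor$ and $\lfloor J^\kappa\log\Psi(x^*,y')\rfloor$.
In each class fix an element that maximizes $\Psi(x^*,\cdot)$, and let $y^*$ be this element for the class of $y$.
The pairs $\lambda^*=(x^*,y^*)$ are admissible and form a set $\cN_J$ with $|\cN_J|\leq J^5$.
By Lemma~\ref{lem:local},
\begin{equation}\label{eq:round}
S(x,y)\subset S(x^*,y^*),\qquad\Psi(x^*,y^*)\leq(1+O(J^{-\kappa}))\Psi(x,y),\qquad y^*\asymp y.
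\end{equation}
In the next two propositions $\lambda=(x,y)$ runs over $\cN_J$.

\subsection{An $\ell^p$ estimate with a small loss}
\begin{proposition}\label{prop:loss}
For $1<p\leq2$ and $0<\gamma<1$ we have $\|\sup_{\lambda\in\cN_J}K_\lambda|f|\|_p\lesssim J^\gamma\|f\|_p$.
\end{proposition}
\begin{proof}
Let $p_0=(1+p)/2$.
By interpolation we can fix $B\geq1$ so that every multiplier of size $O(J^{-B})$ and of norm $O(J)$ on $\ell^{p_0}$ has norm $O(J^{-5})$ on $\ell^p$.
Such errors can be summed over $\cN_J$.
It is therefore enough to approximate the multipliers of $K_\lambda$, or of suitable majorants, within $O(J^{-B})$ by a family whose maximal operator has norm $O(J^{\gamma/2})$ on $\ell^p$ and $\ell^{p_0}$.
Let $R=J^C$, where $C\geq(B+1)/\epsilon$ is an integer as in Proposition~\ref{prop:minor}.
Let $C_0$ be large in terms of $C$ and $\gamma$.

\emph{The range $y\geq J^{C_0}$.}
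Here we adapt Wierdl's argument \cite{Wie88}.
Define $K'_\lambda$ by
\[
\widehat{K'_\lambda}(\theta)=\sum_{q\leq R}\sum_{(a,q)=1}\sum_{d\mid q}\frac{d\mu(q/d)}{\varphi(q)}\widehat{1_{d\Z}K_\lambda}\Big(\theta-\frac aq\Big)\psi\Big(\frac xR\Big(\theta-\frac aq\Big)\Big).
\]
Apply Lemma~\ref{lem:char} with a sufficiently large exponent.
By partial summation the terms with $\chi\neq1$ in \eqref{eq:expand} contribute $O(J^{-B})$ on these arcs.
Together with Proposition~\ref{prop:minor} this shows that $\widehat{K_\lambda}-\widehat{K'_\lambda}=O(J^{-B})$.

By Lemma~\ref{lem:local} the measure $1_{d\Z}K_\lambda$ gives mass $O((dR)^{-\alpha})$ to every interval of length $x/R$.
Fourier inversion and the bound $|c_q(n)|\leq\sum_{l\mid(n,q)}l$ then give
\[
|K'_\lambda(n)|\lesssim R^{2(1-\alpha)}\sum_{q\leq R}\frac{d_2(q)}{\varphi(q)}\sum_{l\mid q}\frac lx1_{l\mid n}\Big(1+\frac{|n|}x\Big)^{-2}.
\]
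Each kernel in the inner sum is dominated by the Hardy--Littlewood maximal operator along $l\Z$.
By \eqref{eq:alpha} the maximal operator of the $K'_\lambda$ thus has norm at most $J^{2C/C_0+o(1)}\leq J^{\gamma/2}$.

\emph{A majorant for $y<J^{C_0}$.}
Fix an even Schwartz function $\phi\geq0$ with $\phi\gtrsim1$ on $[0,1]$ whose Fourier transform $\Theta$ is supported in $[-1,1]$ and satisfies $\Theta(0)=1$.
Put $\ell=9C$, $N=y^\ell\geq R^9$, and $x'=2^\ell x/N$.
The pair $(x',y)$ is admissible.
Let $n'$ be uniform on $S(x',y)$, let $m\in\Z$ be independent of $n'$ with distribution $\phi(m/N)/N$, and let $\tilde K_\lambda$ be the distribution of $n'm$.

Under the Rankin distribution the events $\varpi\mid n$ are independent, with probabilities $\varpi^{-\alpha}$.
By Chernoff's bound and \eqref{eq:U}, the integers with fewer than $U/2$ distinct prime factors in $(y/2,y]$ have negligible $K_\lambda$-measure, so we may discard them.
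Every other $n\in S(x,y)$ has $\gtrsim U^\ell$ factorizations $n'm$ with $2^{-\ell}N<m\leq N$.
For these $n$, Lemma~\ref{lem:local} and \eqref{eq:U} give
\[
\tilde K_\lambda(n)\gtrsim\frac{U^\ell}{N\Psi(x',y)}\gtrsim\frac{U^\ell N^{\alpha-1}}{\Psi(x,y)}\gtrsim(\log J)^{-\ell}K_\lambda(n).
\]
It remains to approximate the multiplier of $\tilde K_\lambda$, which by Poisson summation equals
\begin{equation}\label{eq:maj}
\E_m\widehat{K_{x',y}}(m\theta)=\E_{n'}\Theta(N\|n'\theta\|).
\end{equation}

\emph{Minor arcs for the majorant.}
Suppose that \eqref{eq:maj} has modulus at least $3J^{-B}$.
By Proposition~\ref{prop:minor} and the pigeonhole principle there is $q_0\leq R$ such that $\|q_0m\theta\|\leq R/x'$ for $\gtrsim JN/R^2$ integers $|m|\leq JN$.
Two of these integers differ by $O(R^2)$, so $\theta=a/q+\beta$ with $q\lesssim R^3$ and $|\beta|\leq2R/x'$.
One of them satisfies $|m|\gtrsim N/R^2$.
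For this $m$ we have $|qq_0m\beta|=\|qq_0m\theta\|\leq qR/x'$, so $|\beta|\lesssim R^3/x$.
Thus
\begin{equation}\label{eq:arcs}
\theta=a/q+\beta,\qquad(a,q)=1,\qquad q\leq R^4,\qquad|\beta|\leq R^4/x.
\end{equation}

\emph{Major arcs for the majorant.}
Assume \eqref{eq:arcs}.
If $q\nmid n'$, then $\|n'\theta\|\geq R^{-4}-2^\ell R^4/N>1/N$.
Hence \eqref{eq:maj} equals $\E1_{q\mid n'}\Theta(Nn'\beta)$.
Apply Lemma~\ref{lem:perron} to the pair $(x',y)$, with exponent $\alpha'$, and write $w=\alpha'+i\tau$.
By \eqref{eq:dist} the range $|\tau|>J^{-1/4}$ is negligible and $\int|k_1(\tau)|\dif\tau\lesssim\log J$.
So for $0<v\leq1$ we have
\[
\PP(q\mid n',\ n'\leq vx')=1_{P^+(q)\leq y}\int_{|\tau|\leq J^{-1/4}}k_1(\tau)(v/q)^w\dif\tau+O(J^{-B}).
\]
Since $\Theta$ has bounded variation, \eqref{eq:maj} differs by $O(J^{-B})$ from
\[
m_\lambda(q,\beta)=\int_{|\tau|\leq J^{-1/4}}\int_0^1k_1(\tau)wv^{w-1}\,q^{-w}1_{P^+(q)\leq y}\Theta(2^\ell vx\beta)\dif v\dif\tau.
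\]
For all $q$ and $\beta$ we have $|m_\lambda(q,\beta)|\lesssim(q(1+x|\beta|))^{-\epsilon/3}\log J$, which is $O(J^{-B})$ outside \eqref{eq:arcs}.
Therefore the multiplier of $\Pi[m_\lambda]$, formed with $\cQ\supset\{1,\dots,R^4\}$, is everywhere within $O(J^{-B})$ of \eqref{eq:maj}.
By Proposition~\ref{prop:multi} the maximal operator of the $\Pi[m_\lambda]$ has norm at most $J^{o(1)}$.
\end{proof}

\subsection{An $\ell^2$ estimate with a gain}
\begin{proposition}\label{prop:gain}
We have $\|\sup_{\lambda\in\cN_J}|(K_\lambda-M_{J,\lambda})f|\|_2\lesssim J^{-\kappa/3}\|f\|_2$.
\end{proposition}
\begin{proof}
We bound the $\gamma_2$ norm of $\widehat{K_\lambda}(\theta)-\widehat{M_{J,\lambda}}(\theta)$.
By Lemma~\ref{lem:gamma}(2), errors of size $O(J^{-3})$ can be ignored.

Let $\Phi_\alpha(\xi)=\int_0^1\alpha v^{\alpha-1}e(v\xi)\dif v$, so that $|\Phi_\alpha(\xi)|\lesssim(1+|\xi|)^{-\alpha}$.
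For $|\beta|\leq1/2$ we have $\widehat{\sigma_{x,\alpha}}(\beta)=\Phi_\alpha(x\beta)+O(|\beta|)$ and, by monotonicity, $|\widehat{\sigma_{x,\alpha}}(\beta)|\lesssim x^{-\alpha}/|\beta|$.
In the sum
\[
\widehat{M_{J,\lambda}}(\theta)=\sum_{q\mid Q_J}\sum_{\substack{a\bmod q\\(a,q)=1}}g_\alpha(q)\widehat{\sigma_{x,\alpha}}(\theta-a/q)
\]
the terms with $\|\theta-a/q\|\geq x^{-\alpha/2}$ are therefore negligible in total, and at most one term remains.
Take $R=J^C$ with $C$ large.
By \eqref{eq:g-decay} and Proposition~\ref{prop:minor} it suffices to consider
\begin{equation}\label{eq:diff}
1_{x|\beta|\leq R}\big(\widehat{K_\lambda}(a/q+\beta)-1_{q\mid Q_J}g_\alpha(q)\Phi_\alpha(x\beta)\big)
\end{equation}
on the disjoint arcs $\theta=a/q+\beta$, $q\leq R$, $|\beta|\leq e^{-J/2}$.
On these arcs $a,q,\beta$ are functions of $\theta$ alone.

Insert \eqref{eq:expand} and the identity
\[
g_\alpha(q)\Phi_\alpha(x\beta)=\sum_{d\mid q}b_{a/q}(d,1)\int_0^{1/d}\alpha v^{\alpha-1}e(xvd\beta)\dif v.
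\]
By Lemma~\ref{lem:char} with a sufficiently large exponent, and partial summation, we may omit all $\chi\notin\cX_J\cup\{1\}$.
Divide $(0,1]$ into intervals $I$ of length $J^{-C'}$ with right endpoints $v_I$, and put
\[
\mu_{\lambda,\chi}(I)=\sum_{m/x\in I}K_\lambda(m)\chi(m),\qquad
\mu_\lambda(I)=\int_I\alpha v^{\alpha-1}\dif v,\qquad
\pi_I=\int_Iv^{\epsilon/3-1}\dif v.
\]
Lemma~\ref{lem:local} gives $|\mu_{\lambda,\chi}(I)|\lesssim\pi_I$ and $|\mu_{\lambda,1}(I)-\mu_\lambda(I)|\lesssim J^{-1/3}\pi_I$.
Replacing $m/x$ and $v$ by $v_I$ on each $I$ changes each normalized inner sum or integral by $O(R^2J^{-C'}+J^{-C'\epsilon/3})$.
This is acceptable if the integer $C'$ is large.

List the divisors of $q$ in increasing order, so that $d$ runs over $J^{o(1)}$ functions of $\theta$.
Then \eqref{eq:diff} becomes a sum over $d$, $\chi$, and $I$ of terms
\begin{equation}\label{eq:term}
F(\lambda)\,G(\theta)\cdot1_{P^+(d)\leq y}\cdot1_{v_Id\leq1}1_{x|\beta|\leq R}\,e(xv_Id\beta).
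\end{equation}
Here $G(\theta)=b_{a/q}(d,\chi)1_{v_Id\leq1}$, restricted to one of the following three cases.
\begin{enumerate}
\item $\chi=1$ and $q\mid Q_J$. Then $P^+(d)\leq y$ holds automatically and $F=\mu_{\lambda,1}(I)-\mu_\lambda(I)$. Thus $|F|\lesssim J^{-1/3}\pi_I$ and $|G|\leq J^{o(1)}$.
\item $\chi=1$ and $q\nmid Q_J$. Then $F=\mu_{\lambda,1}(I)$ and $q>\sqrt J$. Thus $|F|\lesssim\pi_I$ and
\[
|G|\leq v_I^{-\epsilon/6}q^{1-\epsilon/6}/\varphi(q)\leq v_I^{-\epsilon/6}J^{-\epsilon/12+o(1)}.
\]
\item $\chi\in\cX_J$. Then $F=\mu_{\lambda,\chi}(I)$. Thus $|F|\lesssim\pi_I$, and $|G|\leq J^{-c_0/2+o(1)}$ by \eqref{eq:b}.
\end{enumerate}
Since $\sum_I\pi_Iv_I^{-\epsilon/6}\lesssim1$ and $|\cX_J|\leq J^{o(1)}$, the sum of $\|F\|_\infty\|G\|_\infty$ over all terms is at most $J^{-\kappa+o(1)}$.

By Lemma~\ref{lem:gamma}(3), the functions $1_{P^+(d)\leq y}$ and $1_{x|\beta|\leq1}$ have $\gamma_2$ norm $O(\log J)$.
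If $v_Id\leq1$, then summation over the powers $x$ of $1+J^{-\kappa}$ gives
\[
\sum_x\big|1_{x|\beta|\leq R}\,e(xv_Id\beta)-1_{x|\beta|\leq1}\big|^2\lesssim\sum_{x|\beta|\leq R}\min(1,x|\beta|)^2\lesssim J^\kappa\log J.
\]
By Lemma~\ref{lem:gamma}(1) and (2), the term \eqref{eq:term} thus has $\gamma_2$ norm at most $\|F\|_\infty\|G\|_\infty J^{\kappa/2+o(1)}$.
Summing and using Lemma~\ref{lem:gamma}(4) completes the proof.
\end{proof}

\section{Convergence and divergence}
\begin{proof}[Proof of Theorem~\ref{thm:max}]
We may assume $\epsilon\leq1$ and $p<\infty$.
For $\lambda\in\cD_J$, \eqref{eq:round} and H\"older's inequality give
\[
|K_\lambda f-K_{\lambda^*}f|\lesssim J^{-\kappa/3}(K_{\lambda^*}|f|^{3/2})^{2/3}.
\]
By Proposition~\ref{prop:loss} on $\ell^{4/3}$ and Proposition~\ref{prop:gain}, the sublinear operator
\[
f\mapsto\sup_{\lambda\in\cD_J}|(K_\lambda-M_{J,\lambda^*})f|
\]
has norm $O(J^{-c})$ on $\ell^2$.
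By Propositions~\ref{prop:loss} and~\ref{prop:model} it has norm $O(J^\gamma)$ on $\ell^r$ for all $1<r\leq2$ and $\gamma>0$.
It has norm $O(1)$ on $\ell^r$ for $r=\infty$, since the kernels have bounded $\ell^1$ norms.
By interpolation its norm on $\ell^p$ is $O(J^{-c})$.
Telescoping with the second estimate of Proposition~\ref{prop:model}, we obtain
\begin{equation}\label{eq:tail}
\big\|\sup_{J'\geq J}\sup_{\lambda\in\cD_{J'}}|(K_\lambda-M_{J,\lambda^*})f|\big\|_p\lesssim J^{-c}\|f\|_p.
\end{equation}
Now fix $J$ and use the first estimate of Proposition~\ref{prop:model}.
Only finitely many distinct kernels have $\log x<J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let kernels act on $L^p(\Omega)$ by $Kf=\sum_nK(n)f\circ T^n$.
Calder\'on's principle \cite{Cal68} transfers Theorem~\ref{thm:max} and \eqref{eq:tail} to $L^p(\Omega)$.
Let $E_J$ denote the supremum in \eqref{eq:tail}.
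Since $\sum_J\|E_J\|_p<\infty$, we have $E_J\to0$ almost everywhere.
Fix $\omega$ such that this holds for each $\epsilon\in\{1,1/2,1/3,\dots\}$ and such that all the limits $f_q(\omega)$ exist.
The latter is true almost everywhere by Birkhoff's theorem for $T^q$.

Let $\lambda=(x,y)$ vary as in the theorem, and choose $\epsilon$ with $1+\epsilon<A$.
The exponent $\alpha$ of $\lambda^*$ tends to $1-1/A$, by \eqref{eq:U} if $A<\infty$ and by \eqref{eq:alpha} if $A=\infty$.
The distribution $\sigma_{x^*,\alpha}$ is a convex combination of the uniform distributions on $[0,N)$, and the weight of each fixed $N$ tends to $0$.
Therefore, for fixed $J$,
\[
M_{J,\lambda^*}f(\omega)\to F_J:=\sum_{q\mid Q_J}g_{1-1/A}(q)f_q(\omega).
\]
Hence $\limsup|K_\lambda f(\omega)-F_J|\leq E_J(\omega)$.
Letting $J\to\infty$ shows that $K_\lambda f(\omega)$ and $F_J$ converge to the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
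Fix $q$.
By Theorem~\ref{thm:HT}(1) we have $\alpha(x/q,y)\to0$, so part (2) gives $\Psi(x/q,y)/\Psi(x,y)\to1$.
Thus almost all elements of $S(x,y)$ are multiples of $q$, and $\widehat{K_{x,y}}(a/q)\to1$.
On the other hand, $\int_0^1|\widehat{K_{x,y}}|^2=1/\Psi(x,y)\to0$.
Consequently, for each $x_0$ both of the open sets
\[
\bigcup_{x\geq x_0}\{\theta:|\widehat{K_{x,y}}(\theta)|>3/4\},\qquad\bigcup_{x\geq x_0}\{\theta:|\widehat{K_{x,y}}(\theta)|<1/4\}
\]
are dense.
By Baire's theorem some irrational $\theta$ lies in all of them.
For the rotation by $\theta$ the averages equal $\widehat{K_{x,y}}(\theta)f$, and so they diverge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:set}]
Let $A>1$ and $y=(\log x)^A$, so that $\cS_A\cap[1,x]\subset S(x,y)$.
Fix $0<v<1$.
Every $n\in S(x,y)\setminus\cS_A$ with $n>vx$ has a prime factor in $(y-C_vy/\log x,y]$.
By the Brun--Titchmarsh inequality there are $O_v(y/(\log x\log y))$ such primes.
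By Lemma~\ref{lem:local} and \eqref{eq:U}, each of them divides a proportion $O(y^{-\alpha})=O(\log x/y)$ of the elements of $S(x,y)$.
Hence the proportion of $S(x,y)$ outside $\cS_A$ is $O(v^\alpha)+O_v(1/\log y)$.
Since $v$ is arbitrary, it tends to $0$.
For $1<s<p$, H\"older's inequality now bounds the difference between the averages along $\cS_A\cap[1,x]$ and along $S(x,y)$ by $o(1)(K_{x,y}|f|^s)^{1/s}$.
This tends to $0$ almost everywhere by the maximal inequality on $L^{p/s}$, and Theorem~\ref{thm:pointwise} gives the convergence.

Let $A\leq1$.
The counting function $N(x)$ of $\cS_A$ is unbounded and satisfies $N(x)\leq\Psi(x,\log x)=x^{o(1)}$.
Therefore $\limsup N(x/q)/N(x)=1$ for every $q$.
Since $qn\in\cS_A$ for all large $n\in\cS_A$, the proportion of multiples of $q$ in $\cS_A\cap[1,x]$ has upper limit $1$.
The Baire category argument from the proof of Theorem~\ref{thm:div} then produces the required rotation.
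\end{proof}

\end{document}
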